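# Of ranks, grids and intercepts: A short proof of the limit theorems for Laplace periodograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the theorems of Dette, Hallin, Kley and Volgushev on the asymptotic distribution of Laplace and rank-based Laplace periodograms and on the consistency of their smoothed versions. The proof rests on one deterministic inequality, obtained by moving the intercept of a quantile regression a few steps along a grid. The inequality covers observations, probability integral transforms and ranks at once, and the ranks require no probabilistic estimate of their own. At fixed frequencies, its hypotheses follow from Chebyshev's inequality at finitely many points. Bernstein's inequality gives them at all Fourier frequencies simultaneously. The resulting rates improve on the original ones, and no smoothness of the bivariate distributions is needed.

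*Keywords:* Bahadur representation; copulas; periodogram; quantile regression; ranks; spectral analysis.

## 1. Introduction

### 1.1. The linearization problem

The ordinary periodogram comes from fitting a sinusoid to a time series by least squares. Fitting it by quantile regression gives the *Laplace periodogram*. Applying the same regression to the ranks gives the *rank-based Laplace periodogram* of Dette, Hallin, Kley and Volgushev [5]. Their main result is that, for a $\beta$-mixing series, the regression coefficients are asymptotically normal, with a covariance determined by the copula spectral density. They also show that smoothing the rank-based periodogram estimates that density consistently.

Both conclusions depend on replacing the regression coefficients by the discrete Fourier transform of a series of indicators. There are three obstacles: the loss is not smooth, each rank depends on the whole sample, and smoothing involves a growing number of frequencies.

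In [5], the objective function is first approximated by a quadratic one. The objective function for the ranks is then compared with that for the probability integral transforms. This comparison uses Knight's identity, oscillation bounds for the empirical distribution and quantile functions, and a count of the subsets of $\{1,\dots,n\}$ cut out by sinusoids. Blocking and an exponential inequality are applied in five separate places.

### 1.2. A monotonicity approach

We work with the score rather than the objective function, and use two consequences of the presence of an intercept.

First, raising the intercept raises every fitted value. The indicators that enter the score can therefore be bracketed by those at two grid points differing only in their intercepts. The same bracket absorbs any monotone transformation of the responses that is locally close to a translation.

Second, the transformation that produces the ranks is the empirical distribution function, and this is the intercept coordinate of the score, up to a constant. If the score is nearly linear on the grid, the rank transformation is thus automatically close to a translation.

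These observations give Proposition 2.1, which replaces both the quadratic approximation and the comparison of objective functions. From it we derive Theorems 3.1–3.4, Corollary 3.1 and Theorems 4.1–4.2 of [5], under weaker assumptions and with smaller remainders. Beyond elementary probability, we use only Lindeberg's theorem and Bernstein's inequality, both for independent variables. The latter is needed only for smoothing.

### 1.3. Review of related literature

Li [12, 13] obtained the limit distribution of the Laplace periodogram at a single quantile level. Ranks, pairs of levels and consistency after smoothing were treated in [5]. That paper also observes that, to first order, ranking affects only the intercept. Hagemann [7] and Kley *et al.* [11] study Fourier transforms of indicators clipped at sample quantiles. These are different statistics, involving no harmonic regression. The regression-based estimators are also discussed in the thesis of Kley [10], which we have not consulted. We know of no proof for the rank-based case simpler than that of [5].

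The ingredients used here are classical. Passing from a grid to a continuum by monotonicity appears in Bahadur [1] and, for regression, in Bickel [2] and Ruppert and Carroll [16]. Locating an estimator through monotonicity of its score along rays goes back at least to Jurečková [9]. Related convexity arguments are developed by Pollard [15], Niemiro [14], and Hjort and Pollard [8]. The comparison with independent blocks is that of Eberlein [6] and Yu [17], and is also used in [5]. Our contribution is to use one bracket for both the discretization and the transformation of the responses, and to notice that the ranks then impose no further condition.

### 1.4. Outline of the paper

Section 2 fixes the notation and proves the deterministic inequality. The asymptotic distributions are derived in Section 3, and smoothing is treated in Section 4. Standard facts on sums of mixing variables are proved in two short appendices.

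## 2. A deterministic approach to linearization

### 2.1. The spectral density and periodogram kernels

Let $\{Y_t\}_{t\in\mathbb Z}$ be strictly stationary, with continuous marginal distribution function $F$. Put $q_\tau:=F^{-1}(\tau)$ and $U_t:=F(Y_t)$. Then $U_t$ is uniform on $(0,1)$, and $Y_t=F^{-1}(U_t)$ outside a null set, which we discard. For $\tau_1,\tau_2\in(0,1)$, the *copula spectral density kernel* is
$$
\mathfrak f_{\tau_1,\tau_2}(\omega):=\frac1{2\pi}\sum_{k\in\mathbb Z}\gamma_k(\tau_1,\tau_2)e^{-ik\omega},
\qquad
\gamma_k(\tau_1,\tau_2):=\operatorname{Cov}\big(I\{U_k\le\tau_1\},I\{U_0\le\tau_2\}\big).
$$
The series converges absolutely under Assumption (A1) below.

Let $\mathcal F_n:=\{2\pi j/n: 0<j<n/2\}$ be the set of Fourier frequencies, and let $g_n(\omega)$ be an element of $\mathcal F_n$ nearest to $\omega\in(0,\pi)$. Write $\rho_\tau(z):=z(\tau-I\{z\le0\})$. Given responses $V_1,\dots,V_n$ and $\lambda\in\mathcal F_n$, let $(\hat a,\hat b_1,\hat b_2)$ be any measurable minimizer of
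$$
\sum_{t=1}^n\rho_\tau\big(V_t-a-b_1\cos t\lambda-b_2\sin t\lambda\big).
$$
Put $\hat{\mathbf b}_{n,\tau}(\lambda):=(\hat b_1,\hat b_2)'$. The associated periodogram kernel is
$$
\hat L_{n,\tau_1,\tau_2}(\lambda):=\frac n4\,\hat{\mathbf b}_{n,\tau_1}(\lambda)'\begin{pmatrix}1&i\\-i&1\end{pmatrix}\hat{\mathbf b}_{n,\tau_2}(\lambda).
$$

We treat the three choices of responses in [5] together. Let $R_t:=\#\{1\le s\le n:Y_s\le Y_t\}$ and $G_n(u):=n^{-1}\sum_{t=1}^nI\{U_t\le u\}$. In each case, $s_\tau V_t=\phi(U_t)$ for a constant $s_\tau>0$ and a nondecreasing function $\phi$:

| Case | $V_t$ | $s_\tau$ | $\phi(u)$ |
|---|---|---|---|
| Laplace | $Y_t$ | $f(q_\tau)$ | $f(q_\tau)F^{-1}(u)$ |
| copula | $U_t$ | $1$ | $u$ |
| rank-based | $R_t/n$ | $1$ | $G_n(u)$ |

In the Laplace case, $f=F'$ is assumed to exist and be positive at $q_\tau$. With $\xi_{t,\tau}:=\tau-I\{U_t\le\tau\}$, define
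$$
\hat J_\tau(\lambda):=\frac{s_\tau\sqrt n}{2}\,(\hat b_1-i\hat b_2),
\qquad
J_\tau(\lambda):=\frac1{\sqrt n}\sum_{t=1}^n\xi_{t,\tau}e^{-it\lambda}.
$$
Then
$$
s_{\tau_1}s_{\tau_2}\hat L_{n,\tau_1,\tau_2}(\lambda)=\hat J_{\tau_1}(\lambda)\overline{\hat J_{\tau_2}(\lambda)},\tag{2.1}
$$
and our task is to show that $\hat J_\tau$ is close to $J_\tau$.

### 2.2. A linearization inequality

Fix $\tau\in(0,1)$, $\lambda\in\mathcal F_n$ and the values $U_1,\dots,U_n\in(0,1)$. Put
$$
\mathbf x_t:=(1,\sqrt2\cos t\lambda,\sqrt2\sin t\lambda)',\qquad \mathbf e_1:=(1,0,0)',
$$
so that $\|\mathbf x_t\|=\sqrt3$ and $\mathbf x_t'\mathbf e_1=1$. For $\theta\in\mathbb R^3$ and a nondecreasing function $\phi:(0,1)\to\mathbb R$, define
$$
S(\theta):=\frac1n\sum_{t=1}^n\mathbf x_t\big(I\{U_t\le\tau+\mathbf x_t'\theta\}-\tau\big),
\qquad
H(\theta):=\frac1n\sum_{t=1}^n\rho_\tau\big(\phi(U_t)-\phi(\tau)-\mathbf x_t'\theta\big).
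$$
Note that the score $S$ does not involve $\phi$.

**Proposition 2.1.** *Let $\eta>0$, $0<h<\min(\tau,1-\tau)$ and $\Theta:=\{\theta\in\eta\mathbb Z^3:\|\theta\|\le h\}$. Suppose that*

(a) $\|S(0)\|+30\eta\le h/2$;

(b) $\|S(\theta)-S(0)-\theta\|\le\eta$ *for all* $\theta\in\Theta$;

(c) $|\phi(\tau+u)-\phi(\tau)-u|\le\eta$ *whenever* $u\mathbf e_1\in\Theta$.

*Then every minimizer $\hat\theta$ of $H$ satisfies $\|\hat\theta+S(0)\|\le25\eta$.*

**Proof.** We may assume $\phi(\tau)=0$. By (c) and monotonicity,
$$
|\phi(\tau+u)-u|\le2\eta\qquad\text{for all }|u|\le h-\eta.\tag{2.2}
$$
Suppose that $\hat\theta=-S(0)+r\mathbf v$ with $\|\mathbf v\|=1$ and $r>25\eta$. Put $\theta:=-S(0)+25\eta\mathbf v$. Choose $\bar\theta\in\eta\mathbb Z^3$ with $\|\bar\theta-\theta\|\le\eta$, and let
$$
\theta_\pm:=\bar\theta\pm4\eta\mathbf e_1 .
$$
By (a), $\|\theta_\pm\|\le h/2$ and $\eta\le h/60$. Hence $\theta_\pm\in\Theta$ and $|\mathbf x_t'\theta_\pm|\le h-\eta$. Since $|\mathbf x_t'(\bar\theta-\theta)|<2\eta$, (2.2) gives
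$$
\phi(\tau+\mathbf x_t'\theta_-)<\mathbf x_t'\theta<\phi(\tau+\mathbf x_t'\theta_+).
$$
Therefore, for every $t$,
$$
I\{U_t\le\tau+\mathbf x_t'\theta_-\}\le I\{\phi(U_t)\le\mathbf x_t'\theta\}\le I\{U_t\le\tau+\mathbf x_t'\theta_+\}.\tag{2.3}
$$

The vector $\mathbf d:=n^{-1}\sum_t\mathbf x_t(I\{\phi(U_t)\le\mathbf x_t'\theta\}-\tau)$ is a subgradient of the convex function $H$ at $\theta$. By (2.3) and (b),
$$
\|\mathbf d-S(\theta_-)\|\le\sqrt3\,\mathbf e_1'\big(S(\theta_+)-S(\theta_-)\big)\le\sqrt3\,(8\eta+2\eta)\le18\eta .
$$
By (b) again,
$$
\|S(\theta_-)-25\eta\mathbf v\|=\|S(\theta_-)-S(0)-\theta\|\le\eta+\|\theta_--\theta\|\le6\eta .
$$
Thus $\mathbf d'\mathbf v\ge\eta$, and $H(\hat\theta)\ge H(\theta)+(r-25\eta)\,\mathbf d'\mathbf v>H(\theta)$. This contradicts the minimality of $\hat\theta$. $\square$

### 2.3. The Laplace, copula and rank-based cases

In the copula case, (c) is trivial. In the rank-based case,
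$$
G_n(\tau+u)-G_n(\tau)-u=\mathbf e_1'\big(S(u\mathbf e_1)-S(0)-u\mathbf e_1\big),
$$
so that *(c) is contained in (b)*. Since the proposition is deterministic, the dependence of $G_n$ on the sample is harmless. Nothing more about ranks will be needed.

In the Laplace case, suppose that $F$ is twice continuously differentiable near $q_\tau$. Then $\phi$ is twice continuously differentiable near $\tau$, with $\phi'(\tau)=1$. The left-hand side of (c) is therefore $O(h^2)$.

In all three cases, $H$ is minimized by
$$
\hat\theta=\big(s_\tau\hat a-\phi(\tau),\ s_\tau\hat b_1/\sqrt2,\ s_\tau\hat b_2/\sqrt2\big)'.
$$
The linear map $\theta\mapsto\sqrt{n/2}\,(\theta_2-i\theta_3)$ sends $\hat\theta$ to $\hat J_\tau(\lambda)$ and $-S(0)$ to $J_\tau(\lambda)$. Consequently, if $h=h_n\to0$ and $\eta=\eta_n$ are deterministic with $h^2=o(\eta)$, then for all large $n$ and all $\lambda\in\mathcal F_n$,
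$$
\text{(a) and (b)}\quad\Longrightarrow\quad|\hat J_\tau(\lambda)-J_\tau(\lambda)|\le18\sqrt n\,\eta.\tag{2.4}
$$

## 3. Asymptotic properties

Let $\beta(k)$ be the total variation distance, taken as a supremum over events, between the joint law of $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge k}$ and the product of their laws. This is a standard form of the definition of the $\beta$-mixing coefficient; see Bradley [4].

**Assumption (A1).** The process $\{Y_t\}$ is strictly stationary, $F$ is continuous, and $\beta(k)=O(k^{-\delta})$ for some $\delta>1$.

**Assumption (A2)** (Laplace case only). At each level $\tau$ considered, $F$ is twice continuously differentiable near $q_\tau$, and $f(q_\tau)>0$.

Both follow from Assumptions (A1)–(A2) of [5], which also require smooth bivariate distribution functions. Throughout,
$$
\kappa:=\frac{\delta-1}{4\delta}\in(0,1/4),
$$
and $C$ denotes constants depending only on the law of the process and on the quantile levels.

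**Theorem 3.1.** *Let $\Omega\subset(0,\pi)$ and $T\subset(0,1)$ be finite. Assume (A1) and, in the Laplace case, (A2). Then, in each of the three cases,*
$$
\big(\sqrt n\,\hat{\mathbf b}_{n,\tau}(g_n(\omega))\big)_{\tau\in T,\,\omega\in\Omega}\ \xrightarrow{\ \mathcal L\ }\ \big(\mathbf N_\tau(\omega)\big)_{\tau\in T,\,\omega\in\Omega}.
$$
*The limit is centered Gaussian, its components at distinct frequencies are independent, and*
$$
\operatorname{Cov}\big(\mathbf N_{\tau_1}(\omega),\mathbf N_{\tau_2}(\omega)\big)=\frac{4\pi}{s_{\tau_1}s_{\tau_2}}
\begin{pmatrix}\Re\mathfrak f_{\tau_1,\tau_2}(\omega)&\Im\mathfrak f_{\tau_1,\tau_2}(\omega)\\-\Im\mathfrak f_{\tau_1,\tau_2}(\omega)&\Re\mathfrak f_{\tau_1,\tau_2}(\omega)\end{pmatrix}.\tag{3.1}
$$

**Proof.** For $p\in(0,1]$, let $\Psi(p)$ be the class of sequences $\psi=(\psi_1,\dots,\psi_n)$ of measurable functions $\psi_t:(0,1)\to[-2,2]$ with $\mathrm P(\psi_t(U_t)\ne0)\le p$. Write
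$$
Z(\psi):=\sum_{t=1}^n\big(\psi_t(U_t)-\mathrm E\psi_t(U_t)\big).
$$
Summing covariances gives $\operatorname{Var}Z(\psi)\le Cnp^{4\kappa}$ (Lemma A.1).

*Step 1: linearization.* For $\lambda\in\mathcal F_n$, the matrix $n^{-1}\sum_t\mathbf x_t\mathbf x_t'$ is the identity. As $U_t$ is uniform, $\mathrm ES(\theta)=\theta$ whenever $\|\theta\|\le h\le\min(\tau,1-\tau)/2$. For such $\theta$,
$$
\begin{aligned}
&\text{each coordinate of }nS(0)\text{ is some }Z(\psi)\text{ with }\psi\in\Psi(1),\\
&\text{each coordinate of }n\big(S(\theta)-S(0)-\theta\big)\text{ is some }Z(\psi)\text{ with }\psi\in\Psi(2h).
\end{aligned}\tag{3.2}
$$
Indeed, for the $j$th coordinate, take $\psi_t(u)=x_{t,j}I\{u\le\tau\}$ and $\psi_t(u)=x_{t,j}(I\{u\le\tau+\mathbf x_t'\theta\}-I\{u\le\tau\})$, respectively.

Fix $\varepsilon>0$ and $A\ge120\varepsilon$. Take $\lambda=g_n(\omega)$, $\eta=\varepsilon n^{-1/2}$ and $h=An^{-1/2}$. The grid $\Theta$ has at most $(2A/\varepsilon+1)^3$ points, whatever the value of $n$. By Chebyshev's inequality,
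$$
\mathrm P\big(\text{(a) fails}\big)\le\mathrm P\big(\|S(0)\|>h/4\big)\le\frac C{A^2},
\qquad
\mathrm P\big(\text{(b) fails}\big)\le\Big(\frac{2A}\varepsilon+1\Big)^3\frac{Ch^{4\kappa}}{\varepsilon^2}\to0 .
$$
By (2.4), $\limsup_n\mathrm P(|\hat J_\tau(\lambda)-J_\tau(\lambda)|>18\varepsilon)\le C/A^2$. Letting $A\to\infty$ yields
$$
\hat J_\tau(g_n(\omega))=J_\tau(g_n(\omega))+o_{\mathrm P}(1).\tag{3.3}
$$

*Step 2: the linear statistic.* For $\lambda,\mu\in(2\pi/n)\mathbb Z$,
$$
\mathrm E\,J_{\tau_1}(\lambda)\overline{J_{\tau_2}(\mu)}=\sum_{k\in\mathbb Z}\gamma_k(\tau_1,\tau_2)e^{-ik\lambda}\cdot\frac1n\sum_{\substack{1\le t\le n\\1\le t+k\le n}}e^{-it(\lambda-\mu)} .
$$
The last factor differs from $I\{\lambda-\mu\in2\pi\mathbb Z\}$ by at most $\min(1,|k|/n)\le(|k|/n)^\kappa$. Moreover, $|\gamma_k|\le\beta(|k|)$ for $k\neq0$, and $\kappa<\delta-1$. Hence, uniformly in $\lambda$ and $\mu$,
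$$
\mathrm E\,J_{\tau_1}(\lambda)\overline{J_{\tau_2}(\mu)}=2\pi\mathfrak f_{\tau_1,\tau_2}(\lambda)\,I\{\lambda-\mu\in2\pi\mathbb Z\}+O(n^{-\kappa}).\tag{3.4}
$$
Replacing $\mu$ by $-\mu$ shows that $\mathrm E\,J_{\tau_1}(\lambda)J_{\tau_2}(\mu)=O(n^{-\kappa})$ for $\lambda,\mu\in\mathcal F_n$.

Take real and imaginary parts in these two relations, and use the continuity of $\mathfrak f_{\tau_1,\tau_2}$. The covariances of the vectors
$$
\frac2{s_\tau}\big(\Re J_\tau(g_n(\omega)),\,-\Im J_\tau(g_n(\omega))\big)'
$$
then converge to (3.1) at equal frequencies, and to zero at distinct ones. Any fixed linear combination of their coordinates is a constant multiple of some $n^{-1/2}Z(\psi)$ with $\psi\in\Psi(1)$. The central limit theorem (Lemma A.2) and the Cramér–Wold device give their joint convergence. By (3.3), they differ from the vectors $\sqrt n\,\hat{\mathbf b}_{n,\tau}(g_n(\omega))$ by $o_{\mathrm P}(1)$. $\square$

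The periodogram kernel is a continuous function of these vectors, so its limit follows at once.

**Theorem 3.2.** *In the setting of Theorem 3.1, jointly in $\omega\in\Omega$ and $\tau_1,\tau_2\in T$,*
$$
\hat L_{n,\tau_1,\tau_2}(g_n(\omega))\ \xrightarrow{\ \mathcal L\ }\ \frac14\,\mathbf N_{\tau_1}(\omega)'\begin{pmatrix}1&i\\-i&1\end{pmatrix}\mathbf N_{\tau_2}(\omega).
$$
*The limits at distinct frequencies are independent. For $\tau_1=\tau_2=\tau$, the limit is distributed as $\pi s_\tau^{-2}\,\mathfrak f_{\tau,\tau}(\omega)\,\chi^2_2$.*

The Laplace case gives Theorems 3.1 and 3.2 of [5], and the copula case gives their Corollary 3.1. The rank-based case gives their Theorems 3.3 and 3.4. (The factor $\sqrt n$ is missing from the printed statement of their Theorem 3.3.)

## 4. Smoothed periodograms

Let $N_n\ge1$ be integers, and let $W_n(k)$, $|k|\le N_n$, be nonnegative weights with sum one. For $\omega\in(0,\pi)$, the smoothed periodogram kernel is
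$$
\hat{\mathfrak f}_{n,\tau_1,\tau_2}(\omega):=\sum_{|k|\le N_n}W_n(k)\,\hat L_{n,\tau_1,\tau_2}(\lambda_k),
\qquad\lambda_k:=g_n(\omega)+\frac{2\pi k}n .
$$

**Assumption (A3).** $N_n/n\to0$ and $w_n:=\big(\sum_{|k|\le N_n}W_n^2(k)\big)^{1/2}\to0$.

**Assumption (A4).** For all levels $\tau_1,\dots,\tau_4$, the fourth-order cumulants satisfy
$$
\sum_{j,k,l\in\mathbb Z}\big|\operatorname{cum}(\xi_{0,\tau_1},\xi_{j,\tau_2},\xi_{k,\tau_3},\xi_{l,\tau_4})\big|<\infty .
$$

**Assumption (A5).** Each $\mathfrak f_{\tau_1,\tau_2}$ is continuously differentiable.

Assumptions (A4) and (A5) are those of [5]. Their (A3) asks for $N_n/n\to0$ and $w_n^2=O(1/n)$. These two requirements are incompatible, because $1\le(2N_n+1)w_n^2$ by the Cauchy–Schwarz inequality. We therefore assume only $w_n\to0$, and keep $w_n$ in the error bound where [5] has $n^{-1/2}$.

**Theorem 4.1.** *Assume (A1), (A3)–(A5) and, in the Laplace case, (A2). Then, in each of the three cases, for $\omega\in(0,\pi)$ and $\tau_1,\tau_2\in(0,1)$,*
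$$
\hat{\mathfrak f}_{n,\tau_1,\tau_2}(\omega)=\frac{2\pi\,\mathfrak f_{\tau_1,\tau_2}(\omega)}{s_{\tau_1}s_{\tau_2}}+O_{\mathrm P}\Big(n^{-\kappa}\log n+w_n+\frac{N_n}n\Big).\tag{4.1}
$$
*In particular, the smoothed rank-based kernel converges in probability to $2\pi\mathfrak f_{\tau_1,\tau_2}(\omega)$.*

**Proof.** *Step 1: uniform linearization.* Fix $\tau\in\{\tau_1,\tau_2\}$, and take
$$
h=n^{-1/2}\log n,\qquad\eta=An^{-1/2-\kappa}\log n,
$$
with $A\ge1$ to be chosen. Then $h^2=o(\eta)$, $\eta=o(h)$ and $|\Theta|\le(2n^\kappa+1)^3=o(n)$. As $\lambda$ ranges over $\mathcal F_n$ and $\theta$ over $\Theta$, at most $n^2$ sequences $\psi$ occur in (3.2) for large $n$.

Apply the maximal inequality of Lemma B.1 with $p=1$ and with $p=2h$, noting that $h^{4\kappa}\le n^{-2\kappa}\log n$. With probability tending to one,
$$
\max_{\lambda\in\mathcal F_n}\|S(0)\|\le C\sqrt{\frac{\log n}n},
\qquad
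\max_{\lambda\in\mathcal F_n}\max_{\theta\in\Theta}\|S(\theta)-S(0)-\theta\|\le Cn^{-1/2-\kappa}\log n .
$$
Here $C$ does not depend on $A$. If $A\ge C$, then (a) and (b) hold at all Fourier frequencies simultaneously, with probability tending to one. By (2.4),
$$
D_n:=\max_{\tau\in\{\tau_1,\tau_2\}}\max_{\lambda\in\mathcal F_n}|\hat J_\tau(\lambda)-J_\tau(\lambda)|=O_{\mathrm P}(n^{-\kappa}\log n).\tag{4.2}
$$

*Step 2: averaging.* For large $n$, all $\lambda_k$ belong to $\mathcal F_n$. Put
$$
Q_n:=\sum_{|k|\le N_n}W_n(k)J_{\tau_1}(\lambda_k)\overline{J_{\tau_2}(\lambda_k)}.
$$
By (2.1),
$$
\big|s_{\tau_1}s_{\tau_2}\hat{\mathfrak f}_{n,\tau_1,\tau_2}(\omega)-Q_n\big|\le D_n^2+D_n\sum_{|k|\le N_n}W_n(k)\big(|J_{\tau_1}(\lambda_k)|+|J_{\tau_2}(\lambda_k)|\big).
$$
The last sum has bounded expectation by (3.4), so the right-hand side is $O_{\mathrm P}(n^{-\kappa}\log n)$.

Since $|\lambda_k-\omega|\le2\pi(N_n+1)/n$, (3.4) and (A5) give
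$$
\mathrm EQ_n=2\pi\mathfrak f_{\tau_1,\tau_2}(\omega)+O(n^{-\kappa}+N_n/n).
$$
Finally, $\mathrm E|Q_n-\mathrm EQ_n|^2\le Cw_n^2$ by Lemma B.2. This proves (4.1). $\square$

Up to logarithms, the linearization errors in Theorems 4.1 and 4.2 of [5] are $n^{-a}$ with
$$
a=\min\Big\{\frac18,\ \frac{\delta-1}{4(\delta+1)}\Big\}
\qquad\text{and}\qquad
a=\frac{\delta-1}{8(\delta+1)},
$$
respectively. For every $\delta>1$, the exponent $\kappa$ is strictly larger than both. Thus Theorem 4.1 contains both theorems, including their rates. Likewise, (4.2), which does not use (A3)–(A5), sharpens the uniform linearizations (3.9) and (3.20) of [5] for the coefficients $\hat{\mathbf b}_{n,\tau}$.

## Appendix A: Technical details for the proofs in Section 3

For $B\subset\{1,\dots,n\}$, let $Z_B(\psi)$ be the sum $Z(\psi)$ restricted to $t\in B$. Assumption (A1) is in force in both appendices.

**Lemma A.1.** *If $\psi\in\Psi(p)$, then $\operatorname{Var}Z_B(\psi)\le C|B|\,p^{4\kappa}$.*

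**Proof.** The covariance of $\psi_s(U_s)$ and $\psi_t(U_t)$ is at most $8p$ in absolute value. For $s\ne t$, it is also at most $8\beta(|s-t|)$, by the definition of $\beta$. Use the first bound for $|s-t|\le p^{-1/\delta}$ and the second otherwise. For each $s$, the sum over $t$ is then at most $Cp^{1-1/\delta}=Cp^{4\kappa}$. $\square$

Put $m:=\lceil n^{1/2-\kappa}\rceil$. Consider $\nu$ intervals of $\{1,\dots,n\}$, successive ones being separated by at least $m$ integers, and the corresponding blocks of $U_t$'s. Detaching one block at a time shows that their joint law is within total variation distance $(\nu-1)\beta(m)$ of the product of their laws. This distance vanishes asymptotically, since
$$
(\nu-1)\beta(m)\le\frac nm\,\beta(m)\le Cn^{-(\delta-1)^2/(4\delta)}\to0 .\tag{A.1}
$$

**Lemma A.2.** *If $\psi=\psi^{(n)}\in\Psi(1)$ and $n^{-1}\operatorname{Var}Z(\psi)\to\sigma^2\ge0$, then $n^{-1/2}Z(\psi)\xrightarrow{\mathcal L}\mathcal N(0,\sigma^2)$.*

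**Proof.** The case $\sigma=0$ is trivial. Otherwise, cut $\{1,\dots,n\}$ alternately into blocks of length $\ell:=\lceil n^{(1-\kappa)/2}\rceil$ and gaps of length $m$, the last piece possibly being shorter. The gaps contain at most $mn/\ell=o(n)$ indices. By Lemma A.1, their contribution to $n^{-1/2}Z(\psi)$ tends to zero in $L^2$.

The covariances between distinct block terms $n^{-1/2}Z_B(\psi)$ total at most $16\sum_{k>m}\beta(k)\to0$ in absolute value. Hence the sum of their variances tends to $\sigma^2$. By (A.1), these terms may be replaced by independent ones. Each is bounded by $4\ell/\sqrt n\to0$, so Lindeberg's theorem applies. $\square$

## Appendix B: Technical details for the proof of Theorem 4.1

We use Bernstein's inequality in the following form (see [3], Chapter 2). If $X_1,\dots,X_\nu$ are independent and centered, with $|X_j|\le b$ and $\sum_j\operatorname{Var}X_j\le v$, then
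$$
\mathrm P\Big(\Big|\sum_jX_j\Big|>\sqrt{2vy}+by\Big)\le2e^{-y},\qquad y>0 .
$$

**Lemma B.1.** *Let $p=p_n\in(0,1]$, and let $\Psi_n\subset\Psi(p)$ be a deterministic set with at most $n^2$ elements. Then, with probability tending to one,*
$$
\max_{\psi\in\Psi_n}|Z(\psi)|\le C\Big(\sqrt{np^{4\kappa}\log n}+n^{1/2-\kappa}\log n\Big).
$$

**Proof.** Cut $\{1,\dots,n\}$ into consecutive blocks of length $m$, the last possibly being shorter. It suffices to bound the maximum separately for the odd-numbered and the even-numbered blocks. By (A.1), making the blocks of either family independent changes the probability of any event concerning them by $o(1)$. This cost is paid once for the whole maximum.

Apply Bernstein's inequality to the independent sums $Z_B(\psi)$, with $b=4m$, $y=3\log n$ and, by Lemma A.1, $v=Cnp^{4\kappa}$. A union bound over $\Psi_n$ leaves an exceptional probability of at most $2/n$. $\square$

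**Lemma B.2.** *Under (A3) and (A4), $\mathrm E|Q_n-\mathrm EQ_n|^2\le Cw_n^2$ for large $n$.*

**Proof.** Write
$$
Q_n=\sum_{s,t=1}^na_{st}\,\xi_{s,\tau_1}\xi_{t,\tau_2},
\qquad
a_{st}:=\frac1n\sum_{|k|\le N_n}W_n(k)e^{-i(s-t)\lambda_k}.
$$
Then $|a_{st}|\le1/n$, and $\sum_{s,t}|a_{st}|^2=w_n^2$ by orthogonality of the Fourier basis. Moreover,
$$
\begin{aligned}
\mathrm E|Q_n-\mathrm EQ_n|^2=\sum_{s,t,u,v}a_{st}\overline{a_{uv}}\,\Big\{&\operatorname{cum}(\xi_{s,\tau_1},\xi_{t,\tau_2},\xi_{u,\tau_1},\xi_{v,\tau_2})\\
&+\gamma_{s-u}(\tau_1,\tau_1)\gamma_{t-v}(\tau_2,\tau_2)+\gamma_{s-v}(\tau_1,\tau_2)\gamma_{t-u}(\tau_2,\tau_1)\Big\}.
\end{aligned}
$$
By (A4), the cumulants contribute at most $C/n$. For the other terms, use $2|a_{st}a_{uv}|\le|a_{st}|^2+|a_{uv}|^2$ and the absolute summability of $\gamma_k$. They contribute at most $Cw_n^2$. Since $1/n\le1/(2N_n+1)\le w_n^2$ for large $n$, the lemma follows. $\square$
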